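\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\HDR}{\mathcal{HDR}}
\newcommand{\dr}{\operatorname{dR}}
\newcommand{\hdR}{h_{\mathrm{dR}}}
\newcommand{\HdR}{H_{\mathrm{dR}}}

\title{\textsc{The Hodge ring in positive characteristic\\ via Artin--Schreier curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

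\begin{document}
\maketitle

\begin{abstract}\noindent
We give an elementary proof of van Dobben de Bruyn's theorem that, over any field of characteristic $p>0$, Serre duality accounts for all universal linear relations and congruences among Hodge numbers. The geometric input is one explicit quotient of a product of two Artin--Schreier curves. The algebraic input is an induction that removes the border of the Hodge diamond. The same method recovers his results on birational invariants and on linear relations involving de Rham numbers.
\end{abstract}

\section*{Introduction}

For a smooth proper variety $X$ of dimension $n$, Serre duality gives $h^{i,j}(X)=h^{n-i,n-j}(X)$. Over the complex numbers one also has $h^{i,j}=h^{j,i}$, and by Kotschick and Schreieder \cite{KS} every universal linear relation follows from these two. In characteristic $p$ the second symmetry can fail \cite[Prop.~16]{Ser}, and van Dobben de Bruyn showed that nothing takes its place \cite[Thm.~1]{vDdB}. Our aim is a simpler proof of this theorem.

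\begin{thm}\label{main}
Let $k$ be a field of characteristic $p>0$. A linear relation or congruence among Hodge numbers that holds for all smooth projective $k$-varieties of dimension $n$ is a linear combination of the relations $h^{i,j}=h^{n-i,n-j}$. A fortiori, the same is true for smooth proper varieties.
\end{thm}

See Theorem~\ref{relations}. As in \cite{KS,vDdB}, we work with the Hodge polynomials
\[
h(X)=\Bigl(\sum_{i,j}h^{i,j}(X)x^iy^j\Bigr)z^{\dim X},
\]
and with the ring $\HH\subseteq\Z[x,y,z]$ of all polynomials obeying Serre duality (Definition~\ref{def ring}). We obtain the full structure theorem \cite[Thm.~2]{vDdB}.

\begin{thm}\label{main ring}
There is a smooth projective surface $S$ over $\F_p$ with $h^{1,0}(S)-h^{0,1}(S)=\pm1$. For any surface $S$ over $k$ with this property and any elliptic curve $E$, the elements $h(\PP^1),h(E),h(\PP^2)$ are algebraically independent, and $\HH$ is a free module over $\Z[h(\PP^1),h(E),h(\PP^2)]$ with basis $1,h(S)$. In particular, $h(S)$ satisfies a monic quadratic equation over this polynomial ring.
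\end{thm}

See Proposition~\ref{surface S} and Corollary~\ref{generators}. The proof has a geometric half and an algebraic half, and we simplify both.

In \cite{vDdB} the surface is Serre's quotient of a complete intersection. It is found over $\F_p$ with Poonen's Bertini theorem \cite{Poo}, and is analysed using Picard schemes, flat cohomology, and the cohomology of complete intersections. We write down a surface instead. For $q=p^2$, it is
\[
S=\Bigl(\bigl\{(u^q-u)(v^q-v)=1\bigr\}\times\bigl\{u^q-u=v+v^{-1}\bigr\}\Bigr)\Big/\,\F_q,
\]
where both curves are completed in $\PP^1\times\PP^1$ and $\F_q$ acts by translations. The $1$-forms on the second curve are the polynomials in $u$ of degree at most $q-2$. This representation of $\F_q$ has one independent invariant and its dual has two, which is the source of the asymmetry. The argument is the same for all $p$, and uses only textbook coherent cohomology.

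The algebraic half of \cite{vDdB} counts ranks, and then proves injectivity of a presentation modulo each prime by means of irreducibility, Krull dimension and a Jacobian. We observe that the obvious monomials give a basis for the borders of Hodge diamonds, and induct on the interior. This step also yields the next result \cite[Thm.~3]{vDdB}.

\begin{thm}\label{main birational}
Modulo Serre duality, the birationally invariant linear combinations of Hodge numbers over $k$ are exactly the combinations of the $h^{i,0}$ and the $h^{0,j}$.
\end{thm}

See Theorem~\ref{birational}. As in \cite{vDdB}, the invariance of the $h^{0,j}$ is quoted from Chatzistamatiou and R\"ulling \cite{CR}; it is not used for the other theorems.

Changing the second curve gives a surface whose Hodge--de Rham spectral sequence does not degenerate. It replaces the $\alpha_p$-quotient that \cite{vDdB} adapts from W.~Lang \cite{Lang}, and leads to a short proof of \cite[Thm.~4]{vDdB}.

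\begin{thm}\label{main de Rham}
In dimension $n$, every universal rational linear relation among Hodge and de Rham numbers over $k$ is a combination of the following:
\begin{gather*}
h^{i,j}=h^{n-i,n-j},\qquad \hdR^i=\hdR^{2n-i},\qquad h^{0,0}=\hdR^0,\\
\sum_{i,j}(-1)^{i+j}h^{i,j}=\sum_i(-1)^i\hdR^i.
\end{gather*}
\end{thm}

See Theorem~\ref{HdR}. Two supplements in the body of \cite{vDdB} are not reproved here: that the generators can be chosen to lift to $\Z_p$, and the integral theory of de Rham numbers. Polynomial relations among Hodge numbers are treated, by further constructions, in \cite{PS,vDdBP}.

\subsection*{Outline of the paper}
Sections~\ref{sec symmetry} and~\ref{sec degeneration} construct the two surfaces. Section~\ref{sec ring} finds a basis of $\HH$. The proof of Theorems~\ref{main} and~\ref{main ring} consists of Sections~\ref{sec symmetry} and~\ref{sec ring} alone. Theorems~\ref{main birational} and~\ref{main de Rham} are deduced in Sections~\ref{sec birational} and~\ref{sec de Rham}.

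\subsection*{Notation}
We fix a field $k$ of characteristic $p>0$. Varieties are smooth, proper and geometrically connected. We set $h^{i,j}(X)=\dim H^j(X,\Omega^i_X)$ and $\hdR^i(X)=\dim\HdR^i(X)$. These numbers are unchanged by field extension. It is therefore enough to construct examples over $\F_p$, and we always compute their cohomology over $K=\overline{\F}_p$. The dual of a representation $V$ is $V^\vee$. The letter $\Lambda$ denotes a commutative ring of coefficients, such as $\Q$ or $\Z/m$.

\section{Hodge asymmetry from curves}\label{sec symmetry}

Dividing a product of curves by a $p$-group is an idea of Igusa \cite{Igu}; see \cite[\S8]{KU} and \cite{FMM} for versions with an elliptic curve and an Artin--Schreier curve. For us it is essential that the group is not cyclic (Remark~\ref{cyclic}).

Let $q$ be a power of $p$. Let $G$ be the additive group $\F_q$, viewed over $\F_p$ as the finite \'etale subgroup $\{a^q=a\}$ of $\mathbf G_a$. All actions below are defined over $\F_p$, and hence so are the quotients. Over $K$ they are ordinary quotients by a finite group.

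\begin{Def}
Let $\Gamma,Y\subseteq\PP^1\times\PP^1$ be given by
\[
\Gamma\colon\ u^q-u=\frac1{v^q-v},\qquad\qquad Y\colon\ u^q-u=v+\frac1v.
\]
That is, each is the fibre product of the two maps $\PP^1\to\PP^1$ in its equation. An element $a\in G$ acts on $\Gamma$ by $(u,v)\mapsto(u+a,v+a)$, and on $Y$ by $(u,v)\mapsto(u+a,v)$. The curve $\Gamma$ is known as the Artin--Schreier--Mumford curve.
\end{Def}

\begin{Lemma}\label{curves}
The curves $\Gamma$ and $Y$ are smooth and geometrically connected, and $G$ acts freely on $\Gamma$.
\end{Lemma}

\begin{proof}
In each equation the left side is \'etale over $\A^1$. The right side has simple poles, so it is \'etale over $\infty$. Thus at each point of the fibre product one of the projections to $\PP^1$ is \'etale, which gives smoothness. The curves have bidegrees $(q,q)$ and $(q,2)$, so they are ample divisors, hence geometrically connected. Finally, the only fixed point of a nontrivial diagonal translation is $(\infty,\infty)$, which is not on $\Gamma$.
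\end{proof}

The next lemma is a standard Leray computation; compare \cite[\S5]{AnSS}.

\begin{Lemma}\label{quotient}
Let $Z$ be a curve over $\F_p$ with an action of $G$, and put $V=H^0(Z,\Omega^1)$. Then the diagonal quotient $X=(\Gamma\times Z)/G$ is a smooth projective surface over $\F_p$, and
\[
h^{0,1}(X)-h^{1,0}(X)=\dim(V^\vee)^G-\dim V^G.
\]
\end{Lemma}

\begin{proof}
Put $\Delta=\Gamma/G$. By freeness, $\Gamma\to\Delta$ and $\Gamma\times Z\to X$ are \'etale $G$-covers of smooth projective varieties. Hence
\[
H^0(X,\Omega^1)=\bigl(H^0(\Gamma,\Omega^1)\oplus V\bigr)^G=H^0(\Delta,\Omega^1)\oplus V^G.
\]
The pullback of $f\colon X\to\Delta$ to $\Gamma$ is the projection $\Gamma\times Z\to\Gamma$. By flat base change, $R^jf_*\OO_X$ pulls back to $\OO_\Gamma\otimes H^j(Z,\OO)$ with the diagonal action. So $f_*\OO_X=\OO_\Delta$ and $H^0(\Delta,R^1f_*\OO_X)=H^1(Z,\OO)^G$. As $H^2(\Delta,\OO)=0$, the Leray spectral sequence gives an exact sequence
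\begin{equation}\label{Leray}
0\to H^1(\Delta,\OO)\to H^1(X,\OO)\to H^1(Z,\OO)^G\to0.
\end{equation}
By Serre duality, $H^1(Z,\OO)=V^\vee$ and $h^{0,1}(\Delta)=h^{1,0}(\Delta)$. Subtracting dimensions gives the formula.
\end{proof}

\begin{Prop}\label{surface S}
For $q=p^2$, the surface $S=(\Gamma\times Y)/G$ has $h^{0,1}(S)-h^{1,0}(S)=1$.
\end{Prop}

\begin{proof}
The curve $Y$ is cut out by $F=v(u^q-u)-v^2-1$, of bidegree $(q,2)$. The canonical bundle $\OO(-2,-2)$ of $\PP^1\times\PP^1$ has $H^0=H^1=0$. By adjunction, the residue map therefore identifies $V=H^0(Y,\Omega^1)$ with the space of forms
\[
P(u)\,\frac{du\wedge dv}{F},\qquad \deg P\le q-2.
\]
Since $F$ and $du\wedge dv$ are invariant, $G$ acts by translating $P$.

Regard $P$ as a function $G\to K$. This embeds $V$ as a hyperplane in the space of all such functions, and shows that $V^G$ consists of the constants. The hyperplane is given by $\sum_{a\in G}P(a)=0$, because $\sum_{a\in\F_q}a^i=0$ for $0\le i\le q-2$. So the invariant pairing $\sum_a\phi(a)P(a)$ gives
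\[
V^\vee=\{\text{functions }\phi\colon G\to K\}/\{\text{constants}\}.
\]
Normalise $\phi$ by $\phi(0)=0$. Its class is invariant exactly when each $\phi(a+b)-\phi(b)$ is independent of $b$, that is, when $\phi(a+b)=\phi(a)+\phi(b)$. Thus $(V^\vee)^G=\operatorname{Hom}(G,K)$. This has dimension $2$, as $G\cong(\Z/p)^2$. Now apply Lemma~\ref{quotient}.
\end{proof}

\begin{Rmk}\label{cyclic}
If $G$ is generated by one element $\sigma$, then $\dim V^G=\dim(V^\vee)^G$ for every $V$, since $\sigma-1$ and its transpose have the same rank. This is why we take $q=p^2$. The module in the proof is the augmentation ideal of $K[G]$, whose role in the cohomology of $p$-group covers is well known; see \cite{Gar2}.
\end{Rmk}

\section{Non-degeneration from curves}\label{sec degeneration}

This section is needed only for Theorem~\ref{main de Rham}. It uses the fact that the Hodge filtration of a curve need not split equivariantly \cite{Hor,KT,Gar1}. For odd $p$, Lemma~\ref{no lift} is a special case of Garnek's formula \cite{Gar1}; we give a direct proof for all $p$.

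Take $q=p$ if $p$ is odd, and $q=4$ if $p=2$. Let $Z\subseteq\PP^2$ be the curve
\[
u^q-uw^{q-1}=v^{q-1}w,
\]
with $a\in G$ acting by $u\mapsto u+aw$. On the chart $U=\{w=1\}$, the map $v\colon U\to\A^1$ is an \'etale $G$-cover. The only other point is $\infty=[0:1:0]$, where the $w$-derivative of the equation is nonzero. So $Z$ is smooth.

\begin{Lemma}\label{no lift}
The map $\HdR^1(Z)^G\to H^1(Z,\OO)^G$ is not surjective.
\end{Lemma}

\begin{proof}
Since $U$ is affine, cohomology is computed by sections on $U$ and principal parts at $\infty$. Thus $H^1(Z,\OO)=K(Z)/(\OO_\infty+\OO(U))$. A class in $\HdR^1(Z)$ is a pair
\[
(\omega,f)\in\Omega^1(U)\times K(Z)/\OO_\infty,\qquad\omega-df\text{ regular at }\infty,
\]
modulo the pairs $(dg,g)$ with $g\in\OO(U)$. It maps to the class of $f$.

Let $\pi$ be a uniformiser at $\infty$. The $p$-group $G$ acts trivially on the line $\pi^{-1}\OO_\infty/\OO_\infty$, so $\pi^{-1}$ defines an element of $H^1(Z,\OO)^G$. Suppose it has an invariant lift, and represent the lift by $(\omega,\pi^{-1})$. Then $\omega$ has order exactly $-2$ at $\infty$. For $a\in G$ we have $(a^*\omega-\omega,0)=(dg,g)$ for some $g\in\OO(U)$. This $g$ is regular at $\infty$, hence constant. So $\omega$ is invariant, and $\omega=P(v)\,dv$ for a polynomial $P$.

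At $\infty$, the function $v$ has order $-q$. The form $dv$ has no zeros on $U$, so its order at $\infty$ is $\deg\Omega^1_Z=q(q-3)$. Hence $q$ divides the order of $\omega$, contradicting $q>2$.
\end{proof}

\begin{Prop}\label{surface T}
The surface $T=(\Gamma\times Z)/G$ satisfies $h^{1,0}(T)=h^{0,1}(T)$ and $\hdR^1(T)<h^{1,0}(T)+h^{0,1}(T)$.
\end{Prop}

\begin{proof}
For the equality we use Lemma~\ref{quotient}. If $p$ is odd, Remark~\ref{cyclic} applies. If $p=2$, then $Z$ is a plane quartic and $V$ has basis $dv,u\,dv,v\,dv$. Here $V^G=\langle dv,v\,dv\rangle$ and $(V^\vee)^G$ is the annihilator of $dv$, so both have dimension $2$.

If the inequality failed, the Hodge--de Rham spectral sequence would show that $\HdR^1(T)\to H^1(T,\OO)$ is surjective. By \eqref{Leray}, so is $\HdR^1(T)\to H^1(Z,\OO)^G$. This map is induced by pullback to $\Gamma\times Z$ and the K\"unneth projection, so it factors through $\HdR^1(Z)^G$. That contradicts Lemma~\ref{no lift}.
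\end{proof}

\section{A basis of the Hodge ring}\label{sec ring}

We use the generators $A,B,C$ of \cite{KS} and the generator $D$ of \cite{vDdB}. Induction through division by $C$ occurs in the injectivity part of \cite[Thm.~6]{KS}. Reduction modulo $xy$ is described in \cite[\S4]{vDdB} as a consequence of the structure theorem. We compute this reduction first, and read off the structure theorem from it.

\begin{Def}\label{def ring}
Let $\HH_n$ be the group of polynomials $\bigl(\sum_{i,j=0}^nh^{i,j}x^iy^j\bigr)z^n$ with integer coefficients satisfying $h^{i,j}=h^{n-i,n-j}$, and let $\HH_n=0$ for $n<0$. The \emph{Hodge ring} is $\HH=\bigoplus_n\HH_n\subseteq\Z[x,y,z]$. It contains
\[
A=(1+xy)z,\qquad B=(x+y)z,\qquad C=xyz^2,\qquad D=(x+xy^2)z^2.
\]
The \emph{border map} is the ring homomorphism $\partial\colon\HH\to\Z[x,y]/(xy)$ that sets $z=1$ and reduces modulo $xy$.
\end{Def}

By Serre duality $h(X)\in\HH$, and by the K\"unneth formula $h(X\times X')=h(X)h(X')$.

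\begin{Lemma}\label{border}
Let $n\ge1$. The kernel of $\partial$ on $\HH_n$ is $C\HH_{n-2}$, and the elements
\[
A^{n-i}B^i\quad(0\le i\le n),\qquad A^{n-1-i}B^{i-1}D\quad(1\le i\le n-1)
\]
map to a $\Z$-basis of $\partial\HH_n$.
\end{Lemma}

\begin{proof}
An element is in the kernel when $h^{i,j}=0$ for $i=0$ and for $j=0$. By duality, $h^{i,j}$ then vanishes for $i=n$ and for $j=n$ as well. Such elements are exactly those of $C\HH_{n-2}$.

We have $\partial A=1$, $\partial B=x+y$ and $\partial D=x$. As $xy=0$, the listed elements map to
\[
1,\qquad x^i+y^i\quad(1\le i\le n),\qquad x^i\quad(1\le i\le n-1).
\]
These form a basis for the elements of degree at most $n$ in which $x^n$ and $y^n$ have the same coefficient. Every element of $\partial\HH_n$ is of this kind, since $h^{n,0}=h^{0,n}$.
\end{proof}

\begin{Thm}\label{basis}
The monomials $A^aB^bC^cD^d$ with $a,b,c\ge0$ and $d\in\{0,1\}$ form a $\Z$-basis of $\HH$.
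\end{Thm}

\begin{proof}
We induct on the degree $n$, starting from $\HH_0=\Z$. For $n\ge1$, the monomials with $c>0$ form a basis of $C\HH_{n-2}$ by induction. Those with $c=0$ form a basis of $\HH_n/C\HH_{n-2}$ by Lemma~\ref{border}.
\end{proof}

\begin{Cor}\label{generators}
Let $E$ be an elliptic curve and $S$ a surface with $h^{1,0}(S)-h^{0,1}(S)=\pm1$. Then $\Z[A,B,C]$ is the polynomial ring on $h(\PP^1),h(E),h(\PP^2)$, and $1,h(S)$ is a basis of $\HH$ over it.
\end{Cor}

\begin{proof}
By Theorem~\ref{basis}, $\Z[A,B,C]$ is a polynomial ring over which $\HH$ has basis $1,D$. The first claim follows from $h(\PP^1)=A$, $h(E)=A+B$ and $h(\PP^2)=A^2-C$. For any surface $X$, expand $h(X)$ in the basis $A^2,AB,B^2,C,D$ of $\HH_2$. The first four elements are symmetric in $x$ and $y$, so
\begin{equation}\label{coefficient}
h(X)\in\bigl(h^{1,0}(X)-h^{0,1}(X)\bigr)D+\Z[A,B,C].
\end{equation}
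Taking $X=S$ gives the second claim.
\end{proof}

Together with Proposition~\ref{surface S}, this proves Theorem~\ref{main ring}; the quadratic equation is the expansion of $h(S)^2$ in the basis $1,h(S)$. We now obtain Theorem~\ref{main}.

\begin{Thm}\label{relations}
The group $\HH_n$ is generated by the Hodge polynomials of smooth projective $k$-varieties of dimension $n$. If $\lambda=\sum\lambda_{i,j}h^{i,j}$, with $\lambda_{i,j}\in\Lambda$, vanishes on all these varieties, then $\lambda$ is a $\Lambda$-linear combination of the forms $h^{i,j}-h^{n-i,n-j}$.
\end{Thm}

\begin{proof}
By Corollary~\ref{generators}, it suffices to take products of $\PP^1$, $E$, $\PP^2$ and the base change to $k$ of the surface in Proposition~\ref{surface S}. So $\lambda$ vanishes on $\HH_n$. Evaluating on $(x^iy^j+x^{n-i}y^{n-j})z^n$ gives $\lambda_{i,j}=-\lambda_{n-i,n-j}$. For even $n$, evaluating on $(xy)^{n/2}z^n$ gives $\lambda_{n/2,n/2}=0$.
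\end{proof}

\section{Birational invariants}\label{sec birational}

Birational smooth proper varieties have the same $h^{i,0}$, which is classical. Over a perfect field they also have the same $h^{0,j}$ \cite[Thm.~1]{CR}, and this extends to $k$ by passing to $\bar k$. What remains of Theorem~\ref{main birational} is the converse.

\begin{Thm}\label{birational}
Suppose that $\lambda=\sum\lambda_{i,j}h^{i,j}$, with $\lambda_{i,j}\in\Lambda$, is a birational invariant of smooth projective $k$-varieties of dimension $n$. Then, modulo Serre duality, $\lambda$ is a combination of the $h^{i,0}$ and the $h^{0,j}$.
\end{Thm}

\begin{proof}
This is clear for $n\le1$. For $n\ge2$ and $X$ projective of dimension $n-2$, the form $\lambda$ vanishes on
\[
h(\PP^1\times\PP^1\times X)-h(\PP^2\times X)=C\,h(X).
\]
By Theorem~\ref{relations} it vanishes on $C\HH_{n-2}$. By Lemma~\ref{border} and its proof, it factors through $\partial\HH_n$, a free abelian group with coordinates $h^{i,0}$ for $0\le i\le n$ and $h^{0,j}$ for $0<j<n$.
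\end{proof}

\section{The rational Hodge--de Rham ring}\label{sec de Rham}

As in \cite[\S6]{vDdB}, we compare $h(X)$ with $\dr(X)=\bigl(\sum_i\hdR^i(X)t^i\bigr)z^{\dim X}$ through the substitution $s\colon x,y\mapsto t$. We use the K\"unneth formula $\dr(X\times X')=\dr(X)\dr(X')$ and Poincar\'e duality $\hdR^i=\hdR^{2n-i}$ \cite[Cor.~V.4.2.3, Thm.~VII.2.1.3]{Ber}. Put
\[
L=s(A+B)=(1+t)^2z,\qquad M=s(B/2)=tz.
\]
The polynomials $\bigl(\sum_{i=0}^{2n}b_it^i\bigr)z^n$ with rational $b_i=b_{2n-i}$ form a space of dimension $n+1$. The elements $L^{n-i}M^i$ lie in it and have distinct orders at $t=0$, so they are a basis. Only $L^n$ is nonzero at $t=0$, and only $M^n$ is nonzero at $t=-1$. So $(LM)\subseteq\Q[L,M]$ is the ideal of elements vanishing at both values. The relations in Theorem~\ref{main de Rham} therefore cut out the degree $n$ part of
\[
\HDR_\Q=\bigl\{(a,b)\in(\HH\otimes\Q)\times\Q[L,M]\ \big|\ s(a)-b\in(LM)\bigr\}.
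\]
Every variety satisfies these relations, because $h^{0,0}=\hdR^0=1$ and a spectral sequence preserves the Euler characteristic. Theorem~\ref{main de Rham} is thus equivalent to the following.

\begin{Thm}\label{HdR}
The pairs $(h(X),\dr(X))$ span $\HDR_\Q$ over $\Q$.
\end{Thm}

\begin{proof}
Their span $R$ is a subring. It surjects onto $\HH\otimes\Q$ by Theorem~\ref{relations}, so it suffices to show that $R$ contains $0\times(LM)$.

For $\PP^1$, $E$ and $\PP^2$ we have $\dr=s\circ h$. Hence $(a,s(a))\in R$ for all $a\in\Q[A,B,C]$. By Proposition~\ref{surface T} and \eqref{coefficient}, this applies to $a=h(T)$, so
\[
\bigl(0,\ s(h(T))-\dr(T)\bigr)\in R.
\]
The second entry lies in $(LM)$, has degree $2$, and is nonzero by Proposition~\ref{surface T}. Thus $(0,LM)\in R$. Multiplying by polynomials in $(A+B,L)$ and $(B/2,M)$ gives all of $0\times(LM)$.
\end{proof}

\end{document}
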